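\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
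\newcommand{\tW}{\tilde W_\hbar}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{Sharp Convergence Rates for the Dirac Equation in the Classical Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast solutions of the Dirac equation in an external electromagnetic field approach the matrix Liouville equation. The error is measured in the dual pseudo-distance of Golse and M\"oller, who obtained the rate $\sqrt\hbar$ for regular, well-prepared mixed states. We prove the rate $\hbar$ for regular mixed states, well-prepared or not, when the potentials have two bounded derivatives. For arbitrary states, including pure states, we prove the rate $\hbar^{s/2}$ when the potentials have $1+s$ derivatives, $1\le s\le2$. Examples show that these exponents are optimal. The estimates rest on an Egorov theorem in Schatten norms, which also yields strong convergence and applies to regular self-consistent potentials.
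\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $A(t,x)\in\R^3$ and $V(t,x)\in\R$ be external potentials on $\R_t\times\R^3_x$, with electric field $E=-\partial_tA-\nabla V$. For $0<\hbar\le1$, the Dirac Hamiltonian on $\mathfrak H=L^2(\R^3,\mathbb C^4)$ is
\[
H(t)=H_0(t)+V(t),\qquad H_0(t)=\alpha\cdot(\hat p-A(t))+\beta,\qquad \hat p=-i\hbar\nabla .
\]
The Dirac matrices $\alpha_1,\alpha_2,\alpha_3,\beta$ are Hermitian, anticommute pairwise and square to the identity. A density operator $R^\ini\ge0$, $\Tr R^\ini=1$, evolves by the von Neumann equation
\begin{equation}\label{eq:vN}
i\hbar\partial_tR=[H,R],\qquad R(t)=U(t)R^\ini U(t)^*,
\end{equation}
where $U(t)$ is the propagator of $H$. We write $W_\hbar$ and $\tW$ for the Wigner and Husimi functions of $R$. They are matrix-valued functions of $z=(q,p)\in\R^6$, as is the symbol of $H$,
\[
P(t,z)=\alpha\cdot(p-A(t,q))+\beta+V(t,q).
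\]
Put $\{F,G\}=\partial_{q_k}F\,\partial_{p_k}G-\partial_{p_k}F\,\partial_{q_k}G$, with summation over repeated indices. In the formulation of \cite{GLMMS}, the classical limit of \eqref{eq:vN} is the \emph{matrix Liouville equation}
\begin{equation}\label{eq:L}
\partial_tF=\tfrac1i[P,\mathcal Z]+\cP F,\qquad [P,F]=0,\qquad\text{where}\quad \cP F:=\tfrac12\big(\{P,F\}-\{F,P\}\big),
\end{equation}
and $\mathcal Z$ is a Lagrange multiplier for the constraint.

Golse and M\"oller \cite{GM} compare $R$ and $F$ by duality. Fix $T>0$ and a set $\mathcal A$ of matrix-valued functions commuting with $P(T)$. Let $\Phi$ solve \eqref{eq:L} backwards from $\Phi(T)\in\mathcal A$, let $\cT=\mathrm{Op}^T_\hbar$ be the Toeplitz quantization, and set
\begin{equation}\label{eq:D}
\fD(t):=\sup_{\Phi(T)\in\mathcal A}\Big|\Tr\big(R(t)\cT[\Phi(t)]\big)-\int\tr\big(F(t)\Phi(t)\big)\,dz\Big|,\qquad \fD^\ini:=\fD(0).
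\end{equation}
In \cite{GM}, $\mathcal A$ is defined by $\|\Phi(T)\|_{H^k}\le1$ with $k\ge2$, the potentials lie in a Sobolev space of high order, and the initial state satisfies
\begin{equation}\label{eq:GMhyp}
\|W^\ini_\hbar\|_{H^1}\le C,\qquad \|[H(0),R^\ini]\|_{\mathrm{HS}}\le C\hbar\,(2\pi\hbar)^{3/2},\qquad \Tr\big(\jb{\hat p}R^\ini\jb{\hat p}\big)<\infty,
\end{equation}
where $\jb p=\sqrt{1+|p|^2}$. The first condition excludes pure states, and the second says that the state is well-prepared. Their main theorem gives $\fD(t)\le\fD^\ini+O(\sqrt\hbar)$ and $\|[P,W_\hbar]\|_{L^2}=O(\hbar)$. We find the optimal rate under \eqref{eq:GMhyp}, and also the optimal rate when \eqref{eq:GMhyp} is dropped altogether.

To state the result we use the scaled Schatten and quantum Sobolev norms, cf.\ \cite{La,LS}:
\[
\|X\|_{\cL^r}:=(2\pi\hbar)^{3/r}(\Tr|X|^r)^{1/r},\qquad
\|X\|_{\cW^{1,r}}:=\|X\|_{\cL^r}+\|\nabla X\|_{\cL^r},\qquad
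\nabla X:=\tfrac i\hbar\big([\hat p,X],[X,x]\big).
\]
The $\cL^\infty$ norm is the operator norm $\|\cdot\|$. With $\varrho:=(2\pi\hbar)^{-3}R$ we have
\[
\|\varrho\|_{\cL^1}=1,\qquad \|\varrho\|_{\cL^2}=\|W_\hbar\|_{L^2},\qquad \|\varrho\|_{\cW^{1,2}}\simeq\|W_\hbar\|_{H^1}.
\]
For functions, $\|\cdot\|_{s,r}$ is the norm of $W^{s,r}$. If $s$ is not an integer, this means the Besov space $B^s_{r,\infty}$, so that $W^{s,\infty}=C^s$ and $W^{s,2}\supset H^s$. We assume that $A,V$ are continuous and that, for some $1\le s\le2$,
\begin{equation}\label{eq:H}
\mathcal N_s:=\sup_t\big(\|\nabla A(t)\|_{s,\infty}+\|\partial_tA(t)\|_{s,\infty}+\|\nabla V(t)\|_{s,\infty}\big)+\|\partial_tE\|_{L^\infty}<\infty .
\end{equation}
This holds if $A,V\in W^{s+1,\infty}_{t,x}$, and it also allows constant fields. Finally, let $\bQ(t):=\sgn H_0(t)$. This operator equals $+1$ on electron states and $-1$ on positron states.

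\begin{theorem}\label{thm:main}
Let $1\le s\le2$, $1\le r\le\infty$ and $\frac1r+\frac1{r'}=1$. Assume \eqref{eq:H} and let $\mathcal A$ lie in the unit ball of $W^{s,r}$. Let $R^\ini$ be any density operator. Let $F$ solve \eqref{eq:L} with $F^\ini\in L^{r'}$, or with $F^\ini$ a finite measure if $r=\infty$. There is a constant $\Xi$, depending only on $s$ and $\mathcal N_s$, such that the following holds for $t\in[0,T]$.
\begin{enumerate}
\item For arbitrary states,
\begin{equation}\label{eq:main1}
|\fD(t)-\fD^\ini|\le\hbar^{s/2}\,\Xi e^{\Xi T}\,\|\varrho^\ini\|_{\cL^{r'}} .
\end{equation}
In particular, for $r=\infty$ the right-hand side does not depend on the state.
\item For states with one derivative, and already for $s=1$,
\begin{equation}\label{eq:main2}
|\fD(t)-\fD^\ini|\le\hbar\,\Xi e^{\Xi T}\,\|\varrho^\ini\|_{\cW^{1,r'}} .
\end{equation}
\item With $\kappa(t):=\|E\|_{L^\infty}+t\big(2\|E\|^2_{L^\infty}+\frac12\|\partial_tE\|_{L^\infty}\big)$,
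\begin{equation}\label{eq:main3}
\Big|\,\|[\bQ(t),\varrho(t)]\|_{\cL^{r'}}-\|[\bQ(0),\varrho^\ini]\|_{\cL^{r'}}\Big|\le2\hbar\,\kappa(t)\,\|\varrho^\ini\|_{\cL^{r'}} .
\end{equation}
\end{enumerate}
\end{theorem}

The exponents cannot be increased, however smooth the test functions are.

\begin{theorem}\label{thm:sharp}
Let $k\ge2$ and define $\mathcal A$ by $\|\Phi(T)\|_{H^k}\le1$. In both examples below, $F^\ini$ is the part of $\tW^\ini$ that commutes with $P(0)$, so that $\fD^\ini=0$.
\begin{enumerate}
\item For every $s\in[1,2]$ there are a compactly supported potential $V\in W^{s+1,\infty}(\R^3)$, pure states $R^\ini$ and $T,c>0$ such that, with $A=0$, one has $\fD(T)\ge c\,\hbar^{s/2}$ for all small $\hbar$.
\item For $A=0$, $V=0$ and any $T>0$, there are states that satisfy \eqref{eq:GMhyp} and are bounded in every $\cW^{1,r}$, and a constant $c>0$, such that $\fD(T)\ge c\,\hbar$ for all small $\hbar$.
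\end{enumerate}
\end{theorem}

Estimate \eqref{eq:main1} is the dual form of the following Egorov theorem. For a solution $\Phi$ of \eqref{eq:L} put
\begin{equation}\label{eq:E}
\cE_\Phi(t):=U(t)^*\,\cT[\Phi(t)]\,U(t)-\cT[\Phi(0)].
\end{equation}

\begin{theorem}\label{thm:egorov}
Under \eqref{eq:H}, for all $1\le r\le\infty$ and $t\ge0$,
\[
\|\cE_\Phi(t)\|_{\cL^r}\le\hbar^{s/2}\,\Xi e^{\Xi t}\,\|\Phi(0)\|_{s,r}.
\]
\end{theorem}

Theorems \ref{thm:main} and \ref{thm:egorov} are proved in Section \ref{sec:estimates}, and Theorem \ref{thm:sharp} in Appendix \ref{sec:sharp}. Section \ref{sec:consequences} derives estimates in a genuine distance, in strong norms, and for self-consistent potentials.

\begin{remark}
The pseudo-distance of \cite{GM} is covered by $r=2$. Estimate \eqref{eq:main2} replaces their rate $\sqrt\hbar$ by $\hbar$. It uses only the first condition in \eqref{eq:GMhyp} and only two derivatives of the potentials. With three derivatives, \eqref{eq:main1} gives the rate $\hbar$ as soon as $W^\ini_\hbar$ is bounded in $L^2$. If moreover $k\ge6$, then $H^k\subset W^{2,\infty}$, and the rate $\hbar$ holds for \emph{every} state. By Theorem \ref{thm:sharp}, this last statement fails for potentials with $1+s<3$ derivatives. Estimate \eqref{eq:main2} with $r=\infty$ applies to Slater determinants satisfying the trace-norm commutator bounds of \cite{BPS}.
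\end{remark}

\begin{remark}
Estimate \eqref{eq:main3} plays the role of the bound on $[P,W_\hbar]$ in \cite{GM}. It concerns a different measure of the mixing of electrons and positrons, and we do not claim that it implies that bound. It needs no regularity of the state, involves no spatial derivative of the fields, and grows linearly in time rather than exponentially.
\end{remark}

\begin{remark}
Theorem \ref{thm:sharp} shows that \eqref{eq:main2} is optimal for all $r$, and that \eqref{eq:main1} is optimal if $r=\infty$ or $s=2$. We do not know whether smoother test functions allow a better exponent in \eqref{eq:main1} when both $r<\infty$ and $s<2$.
\end{remark}

The classical limit of the Dirac equation was obtained without a rate in \cite{GMMP,Sp} for smooth potentials, and in \cite{GLMMS} for time-dependent potentials of finite regularity. For smooth symbols, Egorov theorems with an $O(\hbar)$ error for block-diagonal observables are well known \cite{BN,BG1,BG2,PST}. They rely on the pseudo-differential calculus and use many derivatives of the symbols. The point here is the exact relation between the rate and the regularity.

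For scalar Hamiltonians, the rate $\sqrt\hbar$ with $C^{1,1}$ potentials goes back to Golse and Paul \cite{GP}. Cotler and Hern\'andez \cite{CH} prove it for arbitrary states and Lipschitz observables. Under stronger regularity assumptions, the rates $\hbar$ and $\hbar^2$ are known in strong norms for the Hartree equation \cite{LS,Sm}. We have not found \eqref{eq:main2} with $C^{1,1}$ potentials in the literature, even in the scalar case.

The product expansion of Toeplitz operators that we use is classical \cite{Co}, and Charles and Polterovich \cite{CP} gave remainder bounds involving few derivatives. Our Lemma \ref{lem:product} is a version in Schatten norms with at most two derivatives on each factor. Estimate \eqref{eq:main3} is the usual adiabatic theorem \cite{Ka,ASY}, applied in the temporal gauge.

\section{Proof strategy}

The classical pairing in \eqref{eq:D} is constant in time, so we have to estimate $\cE_\Phi$. Its time derivative contains terms of order one, among them the Lagrange multiplier and the ``Husimi extra term'' of \cite{GM}. In that paper these terms are paired with $[P,W_\hbar]$, which is small only for regular well-prepared states.

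We show instead that they are off-diagonal with respect to $\bQ$, up to $O(\hbar^{s/2})$ (Section \ref{sec:generator}). Since $\bQ$ is conserved up to $O(\hbar)$, the diagonal part of $\cE_\Phi$ is $O(\hbar^{s/2})$. The off-diagonal part needs no time integration, because both operators in \eqref{eq:E} are diagonal up to $O(\hbar)$. No information on the state is used.

For \eqref{eq:main2} we approximate the state itself by a Toeplitz operator and apply Theorem \ref{thm:egorov} to it too. Errors of size $\sqrt\hbar$ then occur only in products of two. One explicit term remains, and in it a derivative can be moved from the test function to the state (Lemma \ref{lem:bilinear}).

\section{Preliminaries}

Throughout, $C$ denotes constants that depend only on $s$ and $\mathcal N_s$, and $[X,Y]_+=XY+YX$.

\subsection{Matrix Liouville equation}

Put $v=p-A(t,q)$ and $Q=(\alpha\cdot v+\beta)/\jb v$. Then $Q^2=1$ and $P=\jb vQ+V$. The eigenvalues of $P$ are $\lambda_\pm=V\pm\jb v$, with projections $\Pi_\pm=\frac12(1\pm Q)$. The \emph{diagonal} and \emph{off-diagonal} parts of a matrix $\Psi$ are
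\[
\Psi^d:=\tfrac12(\Psi+Q\Psi Q),\qquad \Psi^o:=\Psi-\Psi^d=\tfrac12Q[Q,\Psi].
\]
We have $\tr(\Psi_1^d\Psi_2^o)=0$ and
\begin{equation}\label{eq:adP}
[P,\Psi]=2\jb vQ\Psi^o .
\end{equation}
Hence $\Phi$ solves \eqref{eq:L} if and only if $\Phi$ is diagonal and
\[
\fX:=\partial_t\Phi-\cP\Phi
\]
is off-diagonal. The matrices $S_\partial$ in the next lemma also appear in \cite{GM}.

\begin{lemma}\label{lem:algebra}
Let $\partial$ be a partial derivative in $t$ or $z$, let $S_\partial:=\frac12Q\,\partial Q$, and let $\Phi$ be diagonal. Then $S_\partial$ is off-diagonal and skew-adjoint, and $(\partial\Phi)^o=-[S_\partial,\Phi]$. For a derivative in $z$,
\[
(\partial P)^d=\partial V+(\partial\jb v)Q,\qquad(\partial P)^o=2\jb vQS_\partial,
\]
and both $[\partial P,\Phi]$ and $[\partial P,\partial\Phi]$ are off-diagonal.
\end{lemma}

\begin{proof}
Differentiating $Q^2=1$ shows that $\partial Q$ anticommutes with $Q$. This gives the claims on $S_\partial$ and $\partial P$. Differentiating $[Q,\Phi]=0$ gives $(\partial\Phi)^o=-\frac12Q[\partial Q,\Phi]=-[S_\partial,\Phi]$. Since $(\partial P)^d$ commutes with every diagonal matrix, $[\partial P,\Phi]^d=0$ and
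\[
[\partial P,\partial\Phi]^d=-2\jb v\big[QS_\partial,[S_\partial,\Phi]\big]=-2\jb vQ\,[S_\partial^2,\Phi].
\]
Finally, $S_\partial^2=-\frac14(\partial Q)^2$ is scalar, because $\partial Q$ is a linear combination of $\alpha_1,\alpha_2,\alpha_3,\beta$.
\end{proof}

\begin{proposition}\label{prop:wp}
Assume \eqref{eq:H}. For each $t_0$ and each diagonal $\Phi(t_0)\in W^{s,r}$, equation \eqref{eq:L} has a unique solution with values in $W^{s,r}$. It satisfies
\[
\|\Phi(t)\|_{s,r}\le Ce^{C|t-t_0|}\|\Phi(t_0)\|_{s,r},\qquad\|\fX(t)\|_{s-1,r}\le C\|\Phi(t)\|_{s,r},
\]
and its support moves with bounded speed. The solution map extends to diagonal data $F^\ini$ in $L^{r'}$ and to finite measures, and $\int\tr(F(t)\Phi(t))\,dz$ is constant in time.
\end{proposition}

This is proved in Section \ref{sec:wp}. The solution $F$ in Theorem \ref{thm:main} is the one defined there.

\subsection{Solutions of the Dirac equation}\label{sec:dirac}

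The operator $H_0(t)$ is essentially self-adjoint on $C_c^\infty$. Indeed, this holds for smooth potentials \cite[Ch.~4]{Th}, and $A(t)$ is a bounded perturbation of a smooth function. Since $\beta$ anticommutes with $\alpha\cdot(\hat p-A)$, we have $H_0^2\ge1$.

Let $\varphi(t,x)=\int_0^tV(t',x)\,dt'$. In the temporal gauge the Hamiltonian is
\begin{equation}\label{eq:gauge}
H'(t):=e^{i\varphi/\hbar}H_0(t)e^{-i\varphi/\hbar}=H_0(0)+\int_0^t\alpha\cdot E(t')\,dt' .
\end{equation}
This is a bounded $C^1$ perturbation of a fixed operator. It therefore has a unitary propagator $U'(t)$ that preserves $D(H_0(0))$, and $U(t)=e^{-i\varphi(t)/\hbar}U'(t)$. The commutators of $H$ with $x$ and $\hat p$ are bounded, so $U(t)$ preserves $\{\psi\in H^1:|x|\psi\in L^2\}$.

For a self-adjoint operator $L$ with $L^2\ge1$, put
\[
\cJ_L(X):=-\frac1\pi\int_\R(L-i\eta)^{-1}X(L-i\eta)^{-1}\,d\eta .
\]
Since $\|(L-i\eta)^{-1}\|\le\jb\eta^{-1}$, the map $\cJ_L$ is a contraction in every $\cL^r$. We have
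\begin{equation}\label{eq:J}
\sgn L=\lim_{n\to\infty}\frac1\pi\int_{-n}^n(L-i\eta)^{-1}d\eta,\qquad[\sgn L,X]=\cJ_L([L,X])=[L,\cJ_L(X)].
\end{equation}
The limit is strong, and the second formula follows from the first by the resolvent identity.

For operators we define $X^D:=\frac12(X+\bQ X\bQ)$ and $X^O:=X-X^D$. We use $\bQ(t)$ for operators at time $t$, and $\bQ(0)$ for operators in the Heisenberg picture, such as $U^*XU$ and $\cE_\Phi$. With $\tau(X):=(2\pi\hbar)^3\Tr X$, we have $\tau(X^DY^O)=0$ and $|\tau(XY)|\le\|X\|_{\cL^{r'}}\|Y\|_{\cL^r}$.

\section{Notations and Toeplitz calculus}

\subsection{Function spaces and Toeplitz operators}

For $0<\gamma<1$ we use the norms
\[
\|\Psi\|_{\gamma,r}=\|\Psi\|_{L^r}+\sup_{w\ne0}|w|^{-\gamma}\|\Psi(\cdot+w)-\Psi\|_{L^r},\qquad\|\Psi\|_{1+\gamma,r}=\|\Psi\|_{L^r}+\|\nabla\Psi\|_{\gamma,r}.
\]
Let $G_\varepsilon(w)=(\pi\varepsilon)^{-n/2}e^{-|w|^2/\varepsilon}$ on $\R^n$. Since $G_\varepsilon$ is even, for $0<\varepsilon\le1$,
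\begin{equation}\label{eq:split}
\|\Psi-G_\varepsilon*\Psi\|_{L^r}\le C\varepsilon^{\sigma/2}\|\Psi\|_{\sigma,r}\quad(0\le\sigma\le2),\qquad
\|\nabla G_\varepsilon*\Psi\|_{L^r}\le C\varepsilon^{(\gamma-1)/2}\|\Psi\|_{\gamma,r}\quad(0\le\gamma\le1).
\end{equation}
We write $\Gamma\Psi:=G_\hbar*\Psi=e^{\hbar\Delta/4}\Psi$.

The coherent states are $\psi_z(x)=(\pi\hbar)^{-3/4}e^{-|x-q|^2/2\hbar+ip\cdot x/\hbar}$. The map
\[
\cB\psi(z)=(2\pi\hbar)^{-3/2}\int\overline{\psi_z}\,\psi\,dx
\]
is an isometry from $\mathfrak H$ into $L^2(\R^6,\mathbb C^4)$, and $\cT[\Psi]:=\cB^*\Psi\cB$. The Weyl symbol of $\cT[\Psi]$ is $\Gamma\Psi$. In particular $\cT[a(q)]=(\Gamma a)(x)$ and $\cT[a(p)]=(\Gamma a)(\hat p)$. The Wigner function $W_\hbar$ is the Weyl symbol of $\varrho$, and $\tW=\Gamma W_\hbar$. We have
\[
\|\cT[\Psi]\|_{\cL^r}\le C\|\Psi\|_{L^r},\qquad\nabla\cT[\Psi]=\cT[\nabla\Psi],\qquad\Tr(R\,\cT[\Psi])=\tau(\varrho\,\cT[\Psi])=\int\tr(\tW\Psi)\,dz .
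\]
Moreover,
\begin{equation}\label{eq:husimi}
\|\tW\|_{1,r}\le C\|\varrho\|_{\cW^{1,r}},\qquad\|\varrho-\cT[\tW]\|_{\cL^r}\le C\sqrt\hbar\,\|\varrho\|_{\cW^{1,r}} .
\end{equation}
The first bound follows by duality. For the second, note that $\cT[\tW]$ is the average against $G_{2\hbar}(w)\,dw$ of the phase-space translates of $\varrho$. The translate by $w$ differs from $\varrho$ by at most $C|w|\,\|\nabla\varrho\|_{\cL^r}$.

\subsection{Products and commutators}

\begin{lemma}\label{lem:product}
Let $f,g$ be matrix-valued, with $f$ Lipschitz, and let $0\le\gamma\le1$. Then
\begin{align}
\big\|\cT[f]\cT[g]-\cT[fg]\big\|_{\cL^r}&\le C\hbar^{\frac{1+\gamma}2}\|\nabla f\|_{L^\infty}\|g\|_{\gamma,r},\label{eq:prod1}\\
\big\|\cT[f]\cT[g]-\cT\big[fg-\tfrac\hbar2(\nabla f\cdot\nabla g-i\{f,g\})\big]\big\|_{\cL^r}&\le C\hbar^{\frac{3+\gamma}2}\|\nabla^2f\|_{L^\infty}\|\nabla g\|_{\gamma,r}.\label{eq:prod2}
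\end{align}
The same bounds hold for the product in the opposite order.
\end{lemma}

\begin{proof}
All identities are identities of forms on Schwartz functions. By mollification we may assume that $f$ and $g$ are smooth. On $L^2(\R^6)$ let
\[
b_j=(2\hbar)^{-1/2}(q_j+\hbar\partial_{q_j}-i\hbar\partial_{p_j}),\qquad N=b_j^*b_j .
\]
After a Fourier transform from $p$ to $x$, the $b_j$ are the annihilation operators of a harmonic oscillator in the variable $q-x$, and $\cB\cB^*$ is the projection onto $\ker N$. For $0\le\theta<1$, Mehler's formula gives
\[
\theta^N=\int_{\R^6}\mu_\theta(w)\,\mathcal M_w\,dw,\qquad\mu_\theta(w)=\big(2\pi\hbar(1-\theta)\big)^{-3}\exp\Big(-\frac{1+\theta}{1-\theta}\,\frac{|w|^2}{4\hbar}\Big),
\]
where $\mathcal M_wu(z)=e^{-iw_p\cdot(2q-w_q)/2\hbar}u(z-w)$ is unitary. Note that
\[
\int\mu_\theta\,dw=\Big(\frac2{1+\theta}\Big)^3\le8,\qquad\int|w|\,\mu_\theta\,dw\le C\sqrt\hbar .
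\]
We have $\|\cB^*\Psi\mathcal M_w\cB\|_{\cL^r}\le C\|\Psi\|_{L^r}$. This is clear for $r=\infty$. For $r=1$ it holds because the operator is an integral of operators of rank at most four. The other cases follow by interpolation.

Now set $\Lambda_\theta(f,g):=\cB^*f\,\theta^Ng\,\cB$. Then $\Lambda_0(f,g)=\cT[f]\cT[g]$, $\Lambda_1(f,g)=\cT[fg]$, and by the above
\[
\|\Lambda_\theta(f,g)\|_{\cL^r}\le C\|f\|_{L^\infty}\|g\|_{L^r}.
\]
Let $D_j=\partial_{q_j}-i\partial_{p_j}$ and $\bar D_j=\partial_{q_j}+i\partial_{p_j}$. We have
\[
\tfrac{d}{d\theta}\theta^N=b_j^*\theta^Nb_j,\qquad b_j\cB=0,\qquad[b_j,g]=\sqrt{\hbar/2}\,D_jg,\qquad[f,b_j^*]=\sqrt{\hbar/2}\,\bar D_jf .
\]
Therefore
\begin{equation}\label{eq:Lambda}
\Lambda_\theta(f,g)-\cT[fg]=-\frac\hbar2\int_\theta^1\Lambda_{\theta'}(\bar D_jf,D_jg)\,d\theta' ,
\end{equation}
which has norm at most $C\hbar\|\nabla f\|_{L^\infty}\|\nabla g\|_{L^r}$. Since $\cB^*\theta^N=\cB^*$, we also have
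\[
\Lambda_\theta(f,g)-\cT[fg]=\cB^*[f,\theta^N]g\,\cB=\int\mu_\theta(w)\,\cB^*\big(f-f(\cdot-w)\big)g(\cdot-w)\mathcal M_w\cB\,dw,
\]
which has norm at most $C\sqrt\hbar\|\nabla f\|_{L^\infty}\|g\|_{L^r}$. Apply the first bound to $\Gamma g$ and the second to $g-\Gamma g$. By \eqref{eq:split},
\begin{equation}\label{eq:Lambda2}
\|\Lambda_\theta(f,g)-\cT[fg]\|_{\cL^r}\le C\hbar^{\frac{1+\gamma}2}\|\nabla f\|_{L^\infty}\|g\|_{\gamma,r}.
\end{equation}
The case $\theta=0$ is \eqref{eq:prod1}. For \eqref{eq:prod2}, apply \eqref{eq:Lambda2} to the integrand of \eqref{eq:Lambda} with $\theta=0$, and use $\bar D_jf\,D_jg=\nabla f\cdot\nabla g-i\{f,g\}$. The opposite order follows by taking adjoints.
\end{proof}

The next proof uses a factorization of Schur multipliers, a familiar tool for operator Lipschitz estimates \cite{AP}.

\begin{lemma}\label{lem:mult}
For real $a\in W^{2,\infty}(\R^3)$,
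\[
\|[a(x),\cT[\Phi]]\|_{\cL^r}\le C\hbar\big(\|\nabla a\|_{L^\infty}+\sqrt\hbar\,\|\Delta a\|_{L^\infty}\big)\|\Phi\|_{1,r}.
\]
\end{lemma}

\begin{proof}
With $m=\Delta a$ we have $a=\Gamma a-\frac14\int_0^\hbar G_\varepsilon*m\,d\varepsilon$. Since $\Gamma a=\cT[a]$, the first term is handled by \eqref{eq:prod1} with $\gamma=1$.

Write $u_x=u(\cdot-x)$ and $g=G_\varepsilon^{1/2}$. Then $(G_\varepsilon*m)(x)=\jb{g_x,mg_x}_{L^2}$, so
\[
(G_\varepsilon*m)(x)-(G_\varepsilon*m)(y)=-(x_j-y_j)\int_0^1\big\langle(\partial_jg)_{\theta x+(1-\theta)y},\,m(g_x+g_y)\big\rangle\,d\theta .
\]
The term containing $g_x$ equals $\jb{(mg_x)_{-\theta x},(\partial_jg)_{(1-\theta)y}}$, and the term containing $g_y$ is similar. Both have the form $\jb{u(x),u'(y)}$ with
\[
\sup_x\|u(x)\|_{L^2}\,\sup_y\|u'(y)\|_{L^2}\le C\varepsilon^{-1/2}\|m\|_{L^\infty}.
\]
Multiplying the kernel of an operator $X$ by $\jb{u(x),u'(y)}$ increases its $\cL^r$ norm at most by the factor on the left. For $r=\infty$ this holds because the new operator is $\mathcal V^*(X\otimes1)\mathcal V'$, where $\mathcal V\psi=\psi\otimes u$ and $\mathcal V'\psi=\psi\otimes u'$. The general case follows by duality and interpolation. Hence
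\[
\|[G_\varepsilon*m,X]\|_{\cL^r}\le C\varepsilon^{-1/2}\|m\|_{L^\infty}\|[x,X]\|_{\cL^r}.
\]
Take $X=\cT[\Phi]$, for which $[x,X]=i\hbar\cT[\nabla_p\Phi]$, and integrate in $\varepsilon$.
\end{proof}

\subsection{The Hamiltonian and its sign}

Let $M=V-\alpha\cdot A$, and put $A'=A-\Gamma A$, $V'=V-\Gamma V$ and $M'=V'-\alpha\cdot A'$. By \eqref{eq:H} and Taylor's formula,
\begin{equation}\label{eq:Mprime}
H=\cT[P]+M',\qquad|A'|+|V'|\le C\hbar,\qquad|\nabla A'|+|\nabla V'|\le C\hbar^{\frac s2},\qquad|\nabla^2A'|+|\nabla^2V'|\le C\hbar^{\frac{s-1}2}.
\end{equation}

\begin{lemma}\label{lem:sign}
We have $\|\bQ-\cT[Q]\|\le C\hbar$. Consequently, for $0\le\gamma\le1$,
\begin{equation}\label{eq:blocks}
\|\cT[\Psi]^D-\cT[\Psi^d]\|_{\cL^r}\le C\hbar^{\frac{1+\gamma}2}\|\Psi\|_{\gamma,r}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho_\eta=(\alpha\cdot v+\beta-i\eta)^{-1}$, so that $\|\rho_\eta\|_{1,\infty}\le C\jb\eta^{-1}$. We have $H_0=\cT[\alpha\cdot v+\beta]-\alpha\cdot A'$. By \eqref{eq:prod1} and \eqref{eq:Mprime},
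\[
\|(H_0-i\eta)\cT[\rho_\eta]-1\|\le C\hbar\jb\eta^{-1},\qquad\text{hence}\qquad\|\cT[\rho_\eta]-(H_0-i\eta)^{-1}\|\le C\hbar\jb\eta^{-2}.
\]
Integrate over $[-n,n]$ and let $n\to\infty$. Since $\frac1\pi\int_{-n}^n\rho_\eta\,d\eta\to Q$ boundedly and pointwise, \eqref{eq:J} gives the first claim. Two applications of \eqref{eq:prod1} then compare $\bQ\cT[\Psi]\bQ$ with $\cT[Q\Psi Q]$ and give \eqref{eq:blocks}.
\end{proof}

\section{Pseudo-distance for the Dirac equation}\label{sec:generator}

In this section $\Phi$ is a compactly supported solution of \eqref{eq:L} with values in $W^{s,r}$. Then $\cT[\Phi]$ has a Schwartz kernel, and
\begin{equation}\label{eq:Y}
\cE_\Phi(t)=\int_0^tU(t')^*\,Y(t')\,U(t')\,dt',\qquad Y:=\cT[\partial_t\Phi]+\tfrac i\hbar[H,\cT[\Phi]].
\end{equation}
We estimate $Y$ at a fixed time.

\subsection{The diagonal part}

\begin{lemma}\label{lem:Y}
We have $\|Y\|_{\cL^r}\le C\|\Phi\|_{s,r}$ and $\|Y^D\|_{\cL^r}\le C\hbar^{s/2}\|\Phi\|_{s,r}$.
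\end{lemma}

\begin{proof}
Here $O(\varepsilon)$ stands for an operator whose $\cL^r$ norm is at most $C\varepsilon\|\Phi\|_{s,r}$. We split $H$ as in \eqref{eq:Mprime}.

\underline{The Toeplitz part.} By \eqref{eq:prod2} with $\gamma=s-1$, and since $[P,\Phi]=0$,
\[
\tfrac i\hbar[\cT[P],\cT[\Phi]]=-\cT\big[\cP\Phi+\tfrac i2[\partial_{z_j}P,\partial_{z_j}\Phi]\big]+O(\hbar^{s/2}).
\]

\underline{The rest of the potentials.} Put $\Psi_k=[\alpha_k,\Phi]$. By Lemma \ref{lem:mult} and \eqref{eq:Mprime},
\[
\tfrac i\hbar[M',\cT[\Phi]]=\tfrac i\hbar[V',\cT[\Phi]]-\tfrac i\hbar[A'_k,\cT[\Phi]]\alpha_k-\tfrac i\hbar A_k'\cT[\Psi_k]=-\tfrac i\hbar A'_k\cT[\Psi_k]+O(\hbar^{s/2}).
\]
Adding $\cT[\partial_t\Phi]$ to these two formulas, we obtain
\begin{equation}\label{eq:Yformula}
Y=\cT[\fX']-\tfrac i\hbar A_k'\cT[\Psi_k]+O(\hbar^{s/2}),\qquad\fX':=\fX-\tfrac i2[\partial_{z_j}P,\partial_{z_j}\Phi].
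\end{equation}
By Proposition \ref{prop:wp}, $\|\fX'\|_{s-1,r}+\|\Psi_k\|_{1,r}\le C\|\Phi\|_{s,r}$. As $|A'|\le C\hbar$, this proves the first bound.

\underline{The terms of order one.} By Lemma \ref{lem:algebra}, $\fX'$ and $\Psi_k=[\partial_{p_k}P,\Phi]$ are off-diagonal. Hence \eqref{eq:blocks} gives
\[
\cT[\fX']^D=O(\hbar^{s/2}),\qquad\cT[\Psi_k]^D=O(\hbar).
\]
By \eqref{eq:J}, $\|[\bQ,A_k']\|\le\|[H_0,A'_k]\|\le\hbar\|\nabla A_k'\|_{L^\infty}\le C\hbar^{1+s/2}$. Therefore
\[
\tfrac1\hbar\big(A_k'\cT[\Psi_k]\big)^D=\tfrac1\hbar A_k'\,\cT[\Psi_k]^D+\tfrac1{2\hbar}[\bQ,A_k']\,\cT[\Psi_k]\,\bQ=O(\hbar^{s/2}).
\]
The second bound follows from \eqref{eq:Yformula}.
\end{proof}

\subsection{Pairing with a Toeplitz state}

For $s=1$, the operator $Y^D$ is only known to be $O(\sqrt\hbar)$. It is $O(\hbar)$ when tested against a symbol with one derivative.

\begin{lemma}\label{lem:bilinear}
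Let $s=1$ and let $\Theta\in W^{1,r'}$ be diagonal. Then
\[
|\tau(\cT[\Theta]\,Y)|\le C\hbar\,\|\Theta\|_{1,r'}\|\Phi\|_{1,r}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:Y} with $r=1$, the operator $Y$ is trace class. After a cutoff we may therefore assume that $\Theta$ has compact support. We normalize $\|\Theta\|_{1,r'}=\|\Phi\|_{1,r}=1$. Let $f=\Gamma\Theta$ and $\phi=\Gamma\Phi$ be the two Weyl symbols.

\underline{Step 1: the Weyl expansion.} We claim that
\begin{equation}\label{eq:weyl}
\tau\big(\cT[\Theta]\,\tfrac i\hbar[H,\cT[\Phi]]\big)=\int\tr\big(f\,(\tfrac i\hbar[P,\phi]-\cP\phi)\big)\,dz+O(\hbar).
\end{equation}
For $\alpha\cdot\hat p+\beta$ in place of $H$ the formula is exact, so it suffices to treat $M$. Put $\check\phi(x,y)=\int e^{ip\cdot y}\phi(x,p)\,dp$. The kernel of $\cT[\Phi]$ at $(x+\frac{\hbar y}2,x-\frac{\hbar y}2)$ is $(2\pi\hbar)^{-3}\check\phi(x,y)$, and
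\[
M\big(x\pm\tfrac{\hbar y}2\big)=M(x)\pm\tfrac\hbar2y_j\partial_jM(x)+\tfrac{\hbar^2}4y_jy_k\int_0^1(1-\theta)\,\partial_j\partial_kM\big(x\pm\tfrac{\theta\hbar y}2\big)\,d\theta .
\]
Multiplication of $\check\phi$ by $y_j$ corresponds to $i\partial_{p_j}$. So the first two terms produce the integral in \eqref{eq:weyl}. In the last term we put one factor $y$ on each symbol. The error is then $\hbar$ times a bounded superposition, over $|\theta|\le1$, of the integrals
\[
\iint\tr\Big((\partial_{p_j}f)^\vee(x,-y)\;\partial_j\partial_kM\big(x+\tfrac{\theta\hbar y}2\big)\;(\partial_{p_k}\phi)^\vee(x,y)\Big)\,dx\,dy
\]
and of the same integrals with the last two factors exchanged. Replace $x$ by $x-\frac{\theta\hbar y}2$ and use Plancherel's theorem in $y$. The integral becomes
\[
(2\pi)^3\int\tr\big((\Gamma_{-\theta}\partial_{p_j}\Theta)\;\partial_j\partial_kM(q)\;(\Gamma_\theta\partial_{p_k}\Phi)\big)\,dz,
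\]
where $\Gamma_\theta$ is the Fourier multiplier $\exp\big(-\frac\hbar4(|\xi|^2+|\eta|^2)+\frac{i\theta\hbar}2\xi\cdot\eta\big)$. By scaling, the convolution kernel of $\Gamma_\theta$ is bounded in $L^1$ uniformly in $\hbar$ and $|\theta|\le1$. H\"older's inequality now gives \eqref{eq:weyl}.

Since $\partial_t\Phi=\fX+\cP\Phi$, we have shown that
\begin{equation}\label{eq:three}
\tau(\cT[\Theta]Y)=\int\tr\big((\Gamma^2\Theta)\fX\big)+\frac i\hbar\int\tr\big(f[P,\phi]\big)+\int\tr\big(f(\Gamma\cP-\cP\Gamma)\Phi\big)+O(\hbar).
\end{equation}

\underline{Step 2: the off-diagonal terms.} From $[P,\Phi]=0$ and $P-\Gamma P=M'$ we get
\[
[P,\phi](z)=\int G_\hbar(w)\big[P(z)-P(z-w),\,\Phi(z-w)-\Phi(z)\big]\,dw+[M',\Phi](z).
\]
Hence $\|[P,\phi]\|_{L^r}\le C\hbar$. The same argument and \eqref{eq:adP} give
\[
\|f^o\|_{L^{r'}}+\|(\Gamma^2\Theta)^o\|_{L^{r'}}\le C\hbar .
\]
As $\fX$ and $[P,\phi]$ are off-diagonal, the first two terms in \eqref{eq:three} are $O(\hbar)$.

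\underline{Step 3: the commutator with $\Gamma$.} We have
\[
\cP\Phi=\tfrac12[\partial_kM,\partial_{p_k}\Phi]_+-\tfrac12[\alpha_k,\partial_{q_k}\Phi]_+ .
\]
The second term commutes with $\Gamma$, and $\cP$ commutes with $\Delta_p$. Let $f_\theta=e^{\theta\hbar\Delta/4}f$ and $\phi_\theta=e^{(1-\theta)\hbar\Delta/4}\Phi$. The third term in \eqref{eq:three} equals
\[
\int_0^1\frac d{d\theta}\int\tr(f_\theta\cP\phi_\theta)\,dz\,d\theta
=\frac\hbar8\int_0^1\!\!\int\tr\Big(\Delta_qf_\theta\,[\partial_kM,\partial_{p_k}\phi_\theta]_+-f_\theta\,[\partial_kM,\partial_{p_k}\Delta_q\phi_\theta]_+\Big)dz\,d\theta .
\]
Integrate by parts once in $q_j$ in both terms, and then in $p_k$ in the second. The terms containing $\partial_kM$ cancel, and we are left with
\[
-\frac\hbar8\int_0^1\!\!\int\tr\Big(\partial_{q_j}f_\theta\,[\partial_j\partial_kM,\partial_{p_k}\phi_\theta]_++\partial_{p_k}f_\theta\,[\partial_j\partial_kM,\partial_{q_j}\phi_\theta]_+\Big)dz\,d\theta=O(\hbar).\qedhere
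\]
\end{proof}

\section{Estimates for the pseudo-distance}\label{sec:estimates}

\subsection{Decoupling of electrons and positrons}

\begin{proposition}\label{prop:adiabatic}
For $t\ge0$, $\|U(t)^*\bQ(t)U(t)-\bQ(0)\|\le\hbar\,\kappa(t)$.
\end{proposition}

\begin{proof}
We use the gauge \eqref{eq:gauge} and omit the primes. Thus $\bQ=\sgn H$ and $\dot H=\alpha\cdot E$. Write $\cJ=\cJ_{H(t)}$ and $e=\|E\|_{L^\infty}$. By \eqref{eq:J}, $\dot\bQ=\cJ(\dot H)$, so $\|\dot\bQ\|\le e$. Differentiating the resolvents in $\cJ$ gives
\[
\|\dot\cJ\|\le\frac{2e}\pi\int\jb\eta^{-3}d\eta=\frac{4e}\pi,\qquad\|\ddot\bQ\|\le\frac4\pi e^2+\|\partial_tE\|_{L^\infty}.
\]
Set $\bZ=-\frac i2\cJ(\bQ\dot\bQ)$. Since $\dot\bQ$ anticommutes with $\bQ$, formula \eqref{eq:J} gives $i[H,\bZ]=\frac12[\bQ,\bQ\dot\bQ]=\dot\bQ$. Therefore, as forms on $D(H_0(0))$ and for almost every $t$,
\[
\frac d{dt}\,U^*(\bQ-\hbar\bZ)U=-\hbar\,U^*\dot\bZ\,U .
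\]
We have $\|\bZ\|\le\frac12e$ and $\|\dot\bZ\|\le\frac12(1+\frac8\pi)e^2+\frac12\|\partial_tE\|_{L^\infty}$. Integration in time concludes the proof.
\end{proof}

Since $[\bQ(t),\varrho(t)]=U[U^*\bQ(t)U,\varrho^\ini]U^*$, this proves \eqref{eq:main3}. It also shows that, for any operator $X$,
\begin{equation}\label{eq:transfer}
\|(U^*XU)^D-U^*X^DU\|_{\cL^r}\le\hbar\,\kappa(t)\|X\|_{\cL^r}.
\end{equation}

\subsection{Arbitrary states}

\begin{proof}[Proof of Theorem \ref{thm:egorov} and of \eqref{eq:main1}]
It suffices to consider compactly supported $\Phi$. Indeed, multiply $\Phi(0)$ by a scalar cutoff $\chi(z/n)$. Its norm grows at most by a constant factor. By \eqref{eq:char} below, the corresponding solutions converge to $\Phi$ pointwise with domination. The Toeplitz operators then converge in the weak-$*$ topology, for which the Schatten norms are lower semicontinuous.

By Lemma \ref{lem:Y}, \eqref{eq:transfer} and Proposition \ref{prop:wp},
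\begin{equation}\label{eq:YH}
\|(U^*YU)^D(t)\|_{\cL^r}\le C\hbar^{s/2}e^{Ct}\|\Phi(0)\|_{s,r}.
\end{equation}
Integrating in time as in \eqref{eq:Y}, we get the desired bound for $\cE_\Phi^D$.

For $\cE^O_\Phi$ we use the definition \eqref{eq:E}. Since $\Phi$ is diagonal, \eqref{eq:blocks} gives $\|\cT[\Phi]^O\|_{\cL^r}\le C\hbar\|\Phi\|_{1,r}$ at every time. With \eqref{eq:transfer} we find
\begin{equation}\label{eq:EO}
\|\cE_\Phi(t)^O\|_{\cL^r}\le C\hbar\,e^{Ct}\|\Phi(0)\|_{1,r}.
\end{equation}
This proves Theorem \ref{thm:egorov}.

The classical term in \eqref{eq:D} is constant in time. Hence
\begin{equation}\label{eq:DE}
|\fD(t)-\fD^\ini|\le\sup_{\Phi(T)\in\mathcal A}|\tau(\varrho^\ini\cE_\Phi(t))|,\qquad\text{with }\|\Phi(0)\|_{s,r}\le Ce^{CT}.
\end{equation}
H\"older's inequality gives \eqref{eq:main1}.
\end{proof}

\subsection{States with one derivative}

\begin{proof}[Proof of \eqref{eq:main2}]
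We may take $s=1$. As $\varrho^\ini$ is trace class, we may again assume that $\Phi$ has compact support. By \eqref{eq:DE} we must bound $\tau(\varrho^\ini\cE_\Phi(t))$. In this proof, $O(\varepsilon)$ stands for a number of modulus at most $C\varepsilon e^{Ct}\|\varrho^\ini\|_{\cW^{1,r'}}\|\Phi(0)\|_{1,r}$. Write
\[
\varrho^\ini=\big(\varrho^\ini-\cT[\tW^\ini]\big)+\cT[(\tW^\ini)^o]+\cT[(\tW^\ini)^d].
\]

By \eqref{eq:husimi} and Theorem \ref{thm:egorov}, the first term contributes $O(\sqrt\hbar\cdot\sqrt\hbar)$.

The second term contributes $O(\hbar)$. Indeed, its diagonal part is of size $\hbar$ by \eqref{eq:blocks}, and its off-diagonal part pairs only with $\cE_\Phi^O$, which is of size $\hbar$ by \eqref{eq:EO}.

For the third term, let $\Theta$ solve \eqref{eq:L} with $\Theta(0)=(\tW^\ini)^d\in W^{1,r'}$. Then $\cT[\Theta(0)]=U^*\cT[\Theta(t')]U-\cE_\Theta(t')$ for every $t'$. So \eqref{eq:Y} gives
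\[
\tau\big(\cT[\Theta(0)]\,\cE_\Phi(t)\big)=\int_0^t\Big(\tau\big(\cT[\Theta]\,Y\big)-\tau\big(\cE_\Theta^D\,(U^*YU)^D\big)-\tau\big(\cE_\Theta^O\,U^*YU\big)\Big)\,dt' .
\]
The first integrand is $O(\hbar)$ by Lemma \ref{lem:bilinear}. The second is $O(\sqrt\hbar\cdot\sqrt\hbar)$ by Theorem \ref{thm:egorov}, with exponent $r'$, and by \eqref{eq:YH}. The third is $O(\hbar)$ by \eqref{eq:EO} and Lemma \ref{lem:Y}. This completes the proof of Theorem \ref{thm:main}.
\end{proof}

\subsection{Consequences}\label{sec:consequences}

The pseudo-distance tests only against diagonal symbols. Testing against all symbols gives the genuine distance
\[
d(t):=\sup\Big\{\Big|\int\tr\big((\tW(t)-F(t))\Psi\big)\,dz\Big|:\ \|\Psi\|_{s,r}\le1\Big\}.
\]
For $s=1$ this is the $H^{-1}$ distance if $r=2$, and the bounded Lipschitz distance if $r=\infty$.

\begin{corollary}\label{cor:distance}
In the setting of Theorem \ref{thm:main}, let $\varepsilon:=\min\big(\hbar^{s/2}\|\varrho^\ini\|_{\cL^{r'}},\,\hbar\|\varrho^\ini\|_{\cW^{1,r'}}\big)$.
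\begin{enumerate}
\item At fixed time,
\[
d(t)\le Ce^{Ct}\big(d(0)+\varepsilon\big)+C\|[\bQ(0),\varrho^\ini]\|_{\cL^{r'}}.
\]
\item On average in time, the off-diagonal part is small for every state. For any $\Psi=\Psi(t,z)$,
\[
\Big|\int_0^T\!\!\int\tr(\tW^o\,\Psi)\,dz\,dt\Big|\le C\hbar(1+T)\|\varrho^\ini\|_{\cL^{r'}}\sup_t\big(\|\Psi\|_{1,r}+\|\partial_t\Psi\|_{L^r}\big).
\]
\item If $F^\ini$ lies in $W^{s,r}$, respectively $W^{s,2}$, then
\begin{align*}
\|\varrho(t)-\cT[F(t)]\|_{\cL^r}&\le\|\varrho^\ini-\cT[F^\ini]\|_{\cL^r}+C\hbar^{s/2}e^{Ct}\|F^\ini\|_{s,r},\\
\|W_\hbar(t)-F(t)\|_{L^2}&\le\|W_\hbar^\ini-F^\ini\|_{L^2}+C\hbar^{s/2}e^{Ct}\|F^\ini\|_{s,2}.
\end{align*}
\end{enumerate}
\end{corollary}

\begin{proof}
1. Write $\Psi=\Psi^d+\Psi^o$. For $\Psi^d$, use Theorem \ref{thm:main} with $T=t$ and Proposition \ref{prop:wp}. The part $\Psi^o$ is orthogonal to $F$. By \eqref{eq:blocks},
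\[
|\tau(\varrho\,\cT[\Psi^o])|\le C\|[\bQ,\varrho]\|_{\cL^{r'}}+C\hbar\|\varrho\|_{\cL^{r'}},
\]
and we conclude with \eqref{eq:main3}.

2. Let $\Psi_1=Q\Psi^o/(2\jb v)$, so that $[P,\Psi_1]=\Psi^o$. By \eqref{eq:prod1} and \eqref{eq:Mprime},
\[
\|\cT[\Psi^o]-[H,\cT[\Psi_1]]\|_{\cL^r}\le C\hbar\|\Psi\|_{1,r}.
\]
Now integrate in time the identity
\[
\tfrac i\hbar\tau\big(\varrho[H,\cT[\Psi_1]]\big)=\tfrac d{dt}\tau\big(\varrho\,\cT[\Psi_1]\big)-\tau\big(\varrho\,\cT[\partial_t\Psi_1]\big).
\]

3. The first estimate follows from $U^*(\varrho(t)-\cT[F(t)])U=\varrho^\ini-\cT[F^\ini]-\cE_F(t)$. The second is the case $r=2$, combined with \eqref{eq:split}.
\end{proof}

Under \eqref{eq:GMhyp} we have $\|[V,\varrho^\ini]\|_{\cL^2}\le C\|[x,\varrho^\ini]\|_{\cL^2}=O(\hbar)$. Then \eqref{eq:J} gives $\|[\bQ(0),\varrho^\ini]\|_{\cL^2}=O(\hbar)$. So, under the hypotheses of \cite{GM}, the full matrix $\tW-F$ is $O(\hbar)$ in $H^{-1}$ on bounded time intervals whenever this holds initially.

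Since \eqref{eq:main1} is uniform in the state, Dobrushin's stability argument \cite{Do} extends it to self-consistent potentials. See \cite{LQ} for a related limit in two dimensions with periodic potentials.

\begin{corollary}\label{cor:hartree}
Assume \eqref{eq:H}, and let $\cK$ be real and bounded with $\nabla\cK\in W^{s,\infty}(\R^3)$. Let $R$ be a density operator solving \eqref{eq:vN} with the potential $V_R=V+\cK*n_R$, where $n_R(x)=\tr R(x,x)$. Let $F\ge0$ have mass one and solve \eqref{eq:L} with the potential $V_F=V+\cK*n_F$, where $n_F=\int\tr F\,dp$. Define $\delta(t)$ like $d(t)$, with $r=\infty$ and diagonal $\Psi$. Then
\[
\delta(t)\le Ce^{Ct}\big(\delta(0)+\hbar^{s/2}\big),
\]
where $C$ also depends on $\|\nabla\cK\|_{s,\infty}$.
\end{corollary}

\begin{proof}
We have $\partial_tn_R+\nabla\cdot J=0$ with $J=\tr(\alpha R(x,x))$ bounded in $L^1$. Hence $\partial_t\nabla\cK*n_R$ is bounded, and $(A,V_R)$ satisfies \eqref{eq:H} uniformly in $\hbar$. The same is true of $(A,V_F)$.

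Given a diagonal $\Psi$ with $\|\Psi\|_{s,\infty}\le1$, let $\Phi_R$ and $\Phi_F$ solve \eqref{eq:L} with the potentials $V_R$ and $V_F$ and the value $\Psi$ at time $t$. By Theorem \ref{thm:egorov} and Proposition \ref{prop:wp},
\[
\Big|\int\tr\big((\tW(t)-F(t))\Psi\big)\,dz\Big|\le Ce^{Ct}\big(\delta(0)+\hbar^{s/2}\big)+C\|\Phi_R(0)-\Phi_F(0)\|_{L^\infty}.
\]
The matrix $Q$ does not depend on the electric potential. So $\Phi_R-\Phi_F$ solves the equation for $V_F$ with the source $\nabla(V_R-V_F)\cdot(\nabla_p\Phi_R)^d$ and vanishes at time $t$. Integration along characteristics gives
\[
\|\Phi_R(0)-\Phi_F(0)\|_{L^\infty}\le C\int_0^te^{C(t-t')}\|\nabla(V_R-V_F)(t')\|_{L^\infty}\,dt'.
\]
Finally, $\int\tr\tW\,dp=\Gamma n_R$, so that
\[
\nabla(V_R-V_F)(x)=(\nabla\cK-\Gamma\nabla\cK)*n_R(x)+\int\tr(\tW-F)\,\nabla\cK(x-q)\,dz=O(\hbar^{s/2}+\delta).
\]
Gronwall's lemma concludes the proof.
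\end{proof}

\section{Wellposedness of the matrix Liouville equation}\label{sec:wp}

We prove Proposition \ref{prop:wp} by reducing \eqref{eq:L} to the transport equations with Berry and curvature terms known from \cite{GMMP,Sp,GLMMS}.

\subsection{Characteristics}

Let $\Phi$ be diagonal and put $\Phi_\pm=\Pi_\pm\Phi\Pi_\pm$. By Lemma \ref{lem:algebra},
\[
(\partial\Phi)^d=\tilde\partial\Phi,\qquad\tilde\partial:=\partial+[S_\partial,\cdot\,].
\]
The map $\tilde\partial$ is a derivation that annihilates $\Pi_\pm$. In $(\cP\Phi)^d$, the products of two off-diagonal parts contribute
\[
-\jb vQ\big([S_{q_k},[S_{p_k},\Phi]]-[S_{p_k},[S_{q_k},\Phi]]\big)=-\big[\jb vQ[S_{q_k},S_{p_k}],\Phi\big].
\]
The products of two diagonal parts contribute $\partial_{q_k}\lambda_\pm\,\tilde\partial_{p_k}\Phi_\pm-\partial_{p_k}\lambda_\pm\,\tilde\partial_{q_k}\Phi_\pm$ to the block $\pm$. Therefore $(\partial_t\Phi-\cP\Phi)^d=0$ is equivalent to
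\begin{equation}\label{eq:transport}
(\partial_t+B_\pm\cdot\nabla_z)\Phi_\pm+[\Omega_\pm,\Phi_\pm]=0,
\end{equation}
where
\[
B_\pm=(\nabla_p\lambda_\pm,-\nabla_q\lambda_\pm),\qquad\Omega_\pm=S_t+B_{\pm,j}S_{z_j}+\jb vQ[S_{q_k},S_{p_k}]=-\Omega_\pm^* .
\]

We have $|\partial_v^\mu Q|\le C_\mu\jb v^{-|\mu|}$. Hence $B_\pm$ and $\Omega_\pm$ are polynomials in $\nabla A$, $\partial_tA$ and $\nabla V$ whose coefficients are functions of $v$, bounded together with all their derivatives. By \eqref{eq:H}, they are bounded in $W^{s,\infty}$ uniformly in $t$.

Let $Z_\pm(t,z)$ be the flow of $B_\pm$ with $Z_\pm(t_0,z)=z$. It preserves volume. Let $\mathcal U_\pm(t,z)$ be the unitary matrices defined by
\[
\partial_t\mathcal U_\pm=-\Omega_\pm(t,Z_\pm)\,\mathcal U_\pm,\qquad\mathcal U_\pm(t_0,z)=1.
\]
The unique solution of \eqref{eq:transport} is given by
\begin{equation}\label{eq:char}
\Phi_\pm(t,Z_\pm(t,z))=\mathcal U_\pm(t,z)\,\Phi_\pm(t_0,z)\,\mathcal U_\pm(t,z)^* .
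\end{equation}
The projection $\Pi_\pm$ itself solves \eqref{eq:transport}, and products of solutions are solutions. So the identity $\Phi_\pm=\Pi_\pm\Phi_\pm\Pi_\pm$ is propagated, and $\Phi=\Phi_++\Phi_-$ solves \eqref{eq:L}. Its support moves with bounded speed, since $B_\pm$ is bounded.

For $F^\ini$ in $L^{r'}$, or a finite measure, we define $F_\pm(t)$ as the push-forward of $\mathcal U_\pm F^\ini_\pm\mathcal U_\pm^*$ by $Z_\pm(t)$, with $t_0=0$. Then \eqref{eq:char} shows that $\int\tr(F\Phi)\,dz=\sum_\pm\int\tr(F_\pm\Phi_\pm)\,dz$ is constant.

\subsection{Propagation of regularity}

By Gronwall's lemma, the gradients of $Z_\pm(t)$, $Z_\pm(t)^{-1}$ and $\mathcal U_\pm(t)$ are bounded in $W^{s-1,\infty}$ by $Ce^{C|t-t_0|}$.

Let $0\le\gamma\le1$. Multiplication by a function in $W^{\gamma,\infty}$ is bounded on $W^{\gamma,r}$. So is composition with a volume-preserving bi-Lipschitz map $Z$, with norm at most $C(1+\mathrm{Lip}\,Z)$. This is clear for $\gamma=0$ and $\gamma=1$. For $0<\gamma<1$, estimate the increment by $w$, $|w|\le1$, using the splitting \eqref{eq:split} with $\varepsilon=|w|^2$.

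Applying these two facts with $\gamma=s-1$ to the gradient of \eqref{eq:char} gives the bound on $\|\Phi(t)\|_{s,r}$. Equation \eqref{eq:transport} then gives $\|\partial_t\Phi\|_{s-1,r}\le C\|\Phi\|_{s,r}$, and the bound on $\fX$ follows. \qed

\appendix
\section{Counterexamples to faster rates}\label{sec:sharp}

We prove Theorem \ref{thm:sharp}. In both examples $A=0$ and $F^\ini=(\tW^\ini)^d$. Since $\Phi(0)$ is diagonal, $\fD^\ini=0$. Every scalar function in $C_c^\infty(\R^6)$ has a nonzero multiple in $\mathcal A$, so it suffices to find one such function that detects the error at time $T$. Below, $\chi$ denotes a smooth, compactly supported, radially nonincreasing function that equals $1$ on the unit ball.

\subsection{Pure states}

Let
\[
V(x)=-\frac{x_1|x_1|^s}{1+s}\,\chi(x).
\]
Then $V\in W^{s+1,\infty}$ and $|E(x)|\le C|x|$. Since $x_1\partial_1\chi\le0$,
\begin{equation}\label{eq:force}
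|x_1|^s-C|x|^3\le E_1(x)\le|x_1|^s .
\end{equation}
Let $\psi(t)$ solve the Dirac equation with $\psi(0)=\psi_{z=0}\,e$, where $e\in\mathbb C^4$ is a unit vector, and let $R(t)$ be the projection onto $\psi(t)$. We take $t\le T\le1$ and compare the mean values of $p_1$. Both vanish at $t=0$.

\underline{The classical side.} The density $\tr F^\ini=\tr\tW^\ini=G_{2\hbar}$ is a centred Gaussian of variance $\hbar$ in each coordinate. The densities $\tr F_\pm\ge0$ are transported by $\dot q=\pm p/\jb p$, $\dot p=E(q)$. Both flows satisfy $|Z_\pm(t,z)-z|\le Ct|z|$. Hence
\[
\int|q_1|\tr F(t)\,dz\ge\big(\sqrt{2/\pi}-Ct\big)\sqrt\hbar,\qquad\int|z|^m\tr F(t)\,dz\le C\hbar^{m/2}\quad(m=2,3).
\]
By \eqref{eq:force} and Jensen's inequality, for small $T$,
\begin{equation}\label{eq:cl}
\int p_1\tr F(T)\,dz=\int_0^T\!\!\int E_1(q)\tr F(t)\,dz\,dt\ge T\big(\sqrt{2/\pi}-CT\big)^s\hbar^{s/2}-CT\hbar^{3/2}.
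\end{equation}

\underline{The quantum side.} Let $X_j=x_j+\frac{i\hbar}2\beta\alpha_j$. A direct computation gives
\[
\tfrac i\hbar[H,X_j]=\beta\hat p_j,\qquad\tfrac i\hbar[H,\hat p_j]=E_j .
\]
Therefore
\[
\|X_j\psi(t)\|\le\|X_j\psi(0)\|+\int_0^t\|\hat p_j\psi\|\,dt',\qquad\|\hat p_j\psi(t)\|\le\|\hat p_j\psi(0)\|+C\int_0^t\big\||x|\psi\big\|\,dt'.
\]
By Gronwall's lemma, $\||x|\psi\|+\||\hat p|\psi\|\le C\sqrt\hbar$. It follows that $\int|z|^2\tr\tW\,dz\le C\hbar$ and that
\[
\|x_1\psi(t)\|\le\sqrt{\hbar/2}+Ct\sqrt\hbar+\hbar .
\]
By \eqref{eq:force} and Jensen's inequality,
\begin{equation}\label{eq:qu}
\int p_1\tr\tW(T)\,dz=\int_0^T\jb{\psi,E_1\psi}\,dt\le\int_0^T\|x_1\psi\|^s\,dt\le T\big(\sqrt{1/2}+CT+\sqrt\hbar\big)^s\hbar^{s/2}.
\end{equation}

Since $2/\pi>1/2$, we can fix $T$ so small that \eqref{eq:cl} exceeds \eqref{eq:qu} by $c\,\hbar^{s/2}$ for all small $\hbar$. Now replace $p_1$ by $p_1\chi(z/n)$. As $|p_1-p_1\chi(z/n)|\le|z|^2/n$, both integrals change by at most $C\hbar/n\le C\hbar^{s/2}/n$. A large fixed $n$ proves the first part of Theorem \ref{thm:sharp}.

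\subsection{Regular mixed states}

Let $V=0$, so that $H=P(\hat p)=\cT[P]$ and $\bQ=Q(\hat p)$. Take $0\le f\in C_c^\infty(\R^6)$, supported in $\{p_1>0\}$, with $\int f=\frac12$. Put $\varrho^\ini=\cT[f\Pi_+]$. Then $R^\ini$ is a density operator with a Schwartz kernel, and $\varrho^\ini$ is bounded in every $\cW^{1,r}$. By \eqref{eq:prod1}, $\|[H,\varrho^\ini]\|_{\cL^2}\le C\hbar$. So \eqref{eq:GMhyp} holds.

We compare the mean values of $q_1$. Let $u(p):=\alpha_1^d=p_1Q/\jb p$. Since $\frac i\hbar[H,x_1]=\alpha_1$,
\[
U(T)^*x_1U(T)=x_1+Tu(\hat p)+\zeta(\hat p),\qquad\zeta=\int_0^Te^{2itP/\hbar}\,dt\;\alpha_1^o .
\]
The matrix $\zeta$ is off-diagonal and $|\zeta|\le\hbar$. By \eqref{eq:blocks}, $\|(\varrho^\ini)^O\|_{\cL^1}\le C\hbar$. Hence $\tau(\varrho^\ini\zeta(\hat p))=O(\hbar^2)$.

On the classical side, the blocks $F_\pm$ move with velocity $\pm p/\jb p$. Thus
\[
\int q_1\tr F(T)\,dz=\int\tr\big(\tW^\ini(q_1+Tu)\big)\,dz=\tau\big(\varrho^\ini(x_1+T(\Gamma u)(\hat p))\big).
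\]
Subtracting and using $\Gamma u=u+\frac\hbar4\Delta u+O(\hbar^2)$, we obtain
\begin{equation}\label{eq:free}
\int q_1\tr\big(\tW(T)-F(T)\big)\,dz=-\frac{T\hbar}4\int f\,\tr(\Pi_+\Delta u)\,dz+O(\hbar^2).
\end{equation}
Let $\nu=(p,1)/\jb p$, a unit vector in $\R^4$. Then $Q=\nu\cdot(\alpha,\beta)$ and $u=\nu_1Q$, so
\[
\tr(\Pi_+\Delta u)=2\big(\Delta\nu_1-\nu_1|\nabla\nu|^2\big),\qquad\Delta\nu_1=-p_1\big(3\jb p^{-5}+2\jb p^{-3}\big).
\]
This is negative for $p_1>0$. Hence \eqref{eq:free} is at least $c\,\hbar$ for small $\hbar$.

It remains to cut off $q_1$. The position and momentum densities of $R^\ini$ have Gaussian tails, of variance $O(\hbar)$, outside a fixed ball. The free evolution preserves the momentum density and propagates the position density with speed at most one. The marginals of $\tr\tW$ are these two densities convolved with $G_\hbar$. So $\tr\tW(T)$ has such tails too, and so does $\tr F(T)$. Replacing $q_1$ by $q_1\chi(z/n)$ with $n$ large and fixed therefore changes \eqref{eq:free} by $O(e^{-c/\hbar})$. This proves the second part of Theorem \ref{thm:sharp}. \qed

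\begin{thebibliography}{99}
\bibitem{AP} A.~B. Aleksandrov and V.~V. Peller. Operator Lipschitz functions. \emph{Russian Math. Surveys} 71 (2016).
\bibitem{ASY} J.~E. Avron, R.~Seiler and L.~G. Yaffe. Adiabatic theorems and applications to the quantum Hall effect. \emph{Comm. Math. Phys.} 110 (1987).
\bibitem{BPS} N.~Benedikter, M.~Porta and B.~Schlein. Mean-field evolution of fermionic systems. \emph{Comm. Math. Phys.} 331 (2014).
\bibitem{BG1} J.~Bolte and R.~Glaser. A semiclassical Egorov theorem and quantum ergodicity for matrix valued operators. \emph{Comm. Math. Phys.} 247 (2004).
\bibitem{BG2} J.~Bolte and R.~Glaser. Semiclassical time evolution and quantum ergodicity for Dirac-Hamiltonians. arXiv:math-ph/0212028.
\bibitem{BN} R.~Brummelhuis and J.~Nourrigat. Scattering amplitude for Dirac operators. \emph{Comm. Partial Differential Equations} 24 (1999).
\bibitem{CP} L.~Charles and L.~Polterovich. Sharp correspondence principle and quantum measurements. arXiv:1510.02450.
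\bibitem{Co} L.~A. Coburn. Deformation estimates for the Berezin--Toeplitz quantization. \emph{Comm. Math. Phys.} 149 (1992).
\bibitem{CH} J.~Cotler and F.~Hern\'andez. An Egorov theorem for Wasserstein distances. arXiv:2509.07185.
\bibitem{Do} R.~L. Dobrushin. Vlasov equations. \emph{Funct. Anal. Appl.} 13 (1979).
\bibitem{GMMP} P.~G\'erard, P.~A. Markowich, N.~J. Mauser and F.~Poupaud. Homogenization limits and Wigner transforms. \emph{Comm. Pure Appl. Math.} 50 (1997); erratum, ibid. 53 (2000).
\bibitem{GLMMS} F.~Golse, N.~Leopold, N.~J. Mauser, J.~M\"oller and C.~Saffirio. The semi-classical limit from the Dirac equation with time-dependent external electromagnetic field to relativistic Vlasov equations. \emph{J. Math. Pures Appl.} (2026); arXiv:2512.17849.
\bibitem{GM} F.~Golse and J.~M\"oller. The Dirac equation in the classical limit: a duality approach to a convergence rate. arXiv:2610.34086.
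\bibitem{GP} F.~Golse and T.~Paul. The Schr\"odinger equation in the mean-field and semiclassical regime. \emph{Arch. Ration. Mech. Anal.} 223 (2017).
\bibitem{Ka} T.~Kato. On the adiabatic theorem of quantum mechanics. \emph{J. Phys. Soc. Japan} 5 (1950).
\bibitem{La} L.~Lafleche. On quantum Sobolev inequalities. \emph{J. Funct. Anal.} 286 (2024).
\bibitem{LS} L.~Lafleche and C.~Saffirio. Strong semiclassical limits from Hartree and Hartree--Fock to Vlasov--Poisson equations. \emph{Anal. PDE} 16 (2023).
\bibitem{LQ} J.~Lee and K.~Qi. The semiclassical limit of the 2D Dirac--Hartree equation with periodic potentials. arXiv:2512.19362.
\bibitem{PST} G.~Panati, H.~Spohn and S.~Teufel. Space-adiabatic perturbation theory. \emph{Adv. Theor. Math. Phys.} 7 (2003).
\bibitem{Sm} M.~Smith. The semiclassical limit from Hartree to Vlasov at positive density: strong uniform-in-time convergence and scattering. arXiv:2607.22490.
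\bibitem{Sp} H.~Spohn. Semiclassical limit of the Dirac equation and spin precession. \emph{Ann. Physics} 282 (2000).
\bibitem{Th} B.~Thaller. \emph{The Dirac Equation}. Springer, 1992.
\end{thebibliography}

\end{document}
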